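\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletra}{Theorem}
\renewcommand{\thetheoremletra}{\Alph{theoremletra}}
\newtheorem*{propA}{Proposition A.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mult}{\mathfrak{m}}

\begin{document}

\title[Salem numbers of bounded degree and hyperbolic manifolds]{On Salem numbers of bounded degree and quasi-arithmetic hyperbolic manifolds}
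\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d$ we construct a single hyperbolic manifold of finite volume, with fundamental group in $\SO(1,n;\Q)$, on which the logarithm of every Salem number of degree at most $d$ is the length of a primitive closed geodesic. More generally, we determine exactly which families of lengths, with multiplicities, are contained in the primitive length spectrum of some finite volume hyperbolic manifold defined by rational matrices. Our manifolds are quasi-arithmetic but not arithmetic. In an appendix we show, assuming Schinzel's Hypothesis H, that this cannot be avoided once $d\geq 6$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Salem number} is a real algebraic integer $\lambda>1$ which is conjugate to $\lambda^{-1}$ and whose remaining conjugates, if any, have modulus one. A hyperbolic orbifold, or its fundamental group, \emph{realizes} a number $\lambda>1$ if it has a closed geodesic of length $\log\lambda$.

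Emery, Ratcliffe and Tschantz \cite{ERT} proved that the numbers realized by the classical arithmetic $n$-orbifolds defined over $\Q$, taken all together, are exactly the Salem numbers of degree at most $n+1$. Their orbifold depends on the number. Chu and Murillo \cite{CM} determined which Salem numbers have a power realized by a given arithmetic lattice of the first type. Cut and paste constructions give further control over an individual length: Douba and Huang \cite{DH} made $\log\lambda$ the systole of an arithmetic manifold, and Huang and Zevenbergen \cite{HZ} made it the systole of a non-arithmetic one.

D\'oria and Murillo \cite{DM} asked whether one orbifold can serve for all Salem numbers of bounded degree.

\begin{question}[\cite{DM}]
Given $d$, does some classical arithmetic lattice of the first type, defined over $\Q$, realize every Salem number of degree at most $d$?
\end{question}

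They found a $6$-orbifold that realizes the quadratic Salem numbers and the square-rootable quartic ones. Our first result gives a single space for each bound on the degree, with no square-rootability assumption, and this space is a manifold.

We call $M=\Gamma\backslash\HH^n$ a \emph{rational hyperbolic manifold} if $\Gamma$ is a torsion-free lattice contained in $\Or_q(\Q)$, for a rational quadratic form $q$ of signature $(1,n)$. Such a lattice is quasi-arithmetic in the sense of Vinberg. It is a classical arithmetic lattice precisely when its matrices have bounded denominators.

\begin{theoremletra}\label{th:A}
For every $d$ there is an orientable rational hyperbolic manifold which has a primitive closed geodesic of length $\log\lambda$ for every Salem number $\lambda$ of degree at most $d$.
\end{theoremletra}

Non-compact arithmetic orbifolds are of the first type and defined over $\Q$, so \cite{ERT} gives the following consequence.

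\begin{corollary}
For every $n$ there is one hyperbolic manifold of finite volume whose primitive length spectrum contains all the lengths of all non-compact arithmetic hyperbolic orbifolds of even dimension at most $n$, and twice the lengths of those of odd dimension at most $n$.
\end{corollary}

Theorem~\ref{th:A} is a special case of the solution of an inverse problem for the length spectrum. We say that a real algebraic number $\lambda>1$ is \emph{of Salem type} if all of its conjugates outside $\{\lambda,\lambda^{-1}\}$ have modulus one. Its \emph{denominator} $\delta(\lambda)$ is the least positive integer such that $\delta(\lambda)(\lambda+\lambda^{-1})$ is an algebraic integer. The Salem numbers are those with $\delta(\lambda)=1$.

\begin{theoremletra}\label{th:B}
For a function $\mult:(1,\infty)\to\Z_{\geq0}$ the following are equivalent.
\begin{enumerate}
\item There is a rational hyperbolic manifold which has, for every $\lambda>1$, at least $\mult(\lambda)$ primitive closed geodesics of length $\log\lambda$.
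\item There is an integer $d$ such that every $\lambda$ with $\mult(\lambda)>0$ is of Salem type and of degree at most $d$, all prime factors of $\delta(\lambda)$ are at most $d$, and
\[
\delta(\lambda)\leq d\lambda^d,\qquad \mult(\lambda)\leq d\lambda^d .
\]
\end{enumerate}
If these conditions hold, the manifold can be chosen orientable.
\end{theoremletra}

Thus the elementary restrictions coming from rationality and finite volume are the only ones. For example, there is a hyperbolic manifold of finite volume with a primitive closed geodesic of length $\log(2^a3^b)$ for all $a,b\geq1$.

The proof treats the translational and rotational parts of an isometry separately. We realize $\lambda$ by a product of two involutions. Their relative position is described by a rational number $Z$ of size about $\sqrt\lambda$ and a rotation $\rho\in\SO_k(\Z[1/P])$, whose denominator is polynomial in $\lambda$ (Section~\ref{sec:salem}). We then spell $\rho$ as a word in a very large finite alphabet, and give the manifold one handle for each letter, twisted by that letter. Since the alphabet is large, running through the handles produces $\rho$ at the cost of a small fraction of the length $\log\lambda$. The remaining length is spent in a cusp, where the four square theorem allows us to reach the value $Z$ exactly (Section~\ref{sec:proof}). The use of four squares in a cusp goes back to the construction of \cite{DM}. The manifold itself is assembled from arithmetic pieces in Section~\ref{sec:gluing}. Its dimension is very large, and we make no attempt to optimize it.

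The manifolds we construct are not arithmetic, so Theorem~\ref{th:A} does not answer the Question as it was posed. The Appendix explains why one should not expect an arithmetic example.

\begin{propA}
Assume Schinzel's Hypothesis H. Then no classical arithmetic lattice defined over $\Q$, in any dimension, realizes all Salem numbers of degree $6$.
\end{propA}

This is the only conditional statement in the article, and it is not used elsewhere.

\section{Preliminaries}\label{sec:prel}

\subsection{Hyperbolic space}
Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$ and put
\[
\ip xy=-x_0y_0+x_1y_1+\dots+x_ny_n,\qquad \HH^n=\{x:\ip xx=-1,\ x_0>0\}.
\]
The Klein coordinates $\xi_i=x_i/x_0$ identify $\HH^n$ with the open unit ball, and closures are always taken in the closed ball. For a subring $R\subset\R$ let $G(R)$ be the group of matrices in $\SO^\circ(1,n)$ with entries in $R$. An element of $G(\R)$ has an eigenvalue $\lambda>1$ if and only if it is loxodromic with translation length $\log\lambda$.

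A vector $v$ with $\ip vv>0$ defines the half-space $D_v=\{x\in\HH^n:\ip xv\geq0\}$, which we call \emph{rational} if $v\in\Q^{n+1}$. We write $\partial D$ for the hyperplane bounding a half-space $D$, and $D^*$ for the opposite half-space. If $v,v'$ are unit vectors with $\ip v{v'}<-1$, and some point lies outside $D_v\cup D_{v'}$, then $D_v$ and $D_{v'}$ have disjoint closures.

\subsection{Arithmetic groups}\label{sec:arith}
Let $n\geq3$. The group $G(\Q)$ is dense in $G(\R)$ and commensurates the lattice $G(\Z)$. The principal congruence subgroup $G(\Z)[3]$ of level $3$ is torsion-free.

We need two facts from \cite{BHC}. First, the stabilizer in $G(\Z)$ of a rational half-space $D$ acts on $\partial D$ as a lattice. Second, in a non-degenerate rational quadratic space, the vectors of given non-zero norm and bounded denominator lie in finitely many orbits of any arithmetic subgroup of the orthogonal group.

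We also use the following theorem of Bergeron, Haglund and Wise.

\begin{theorem}[{\cite[Cor. 1.12]{BHW}}]\label{th:BHW}
Let $\Theta<G(\Z)$ be geometrically finite and let $F$ be a finite subset of $G(\Z)\setminus\Theta$. Then some subgroup of finite index in $G(\Z)$ contains $\Theta$ and is disjoint from $F$.
\end{theorem}

Let $\SO_k$ denote the special orthogonal group of the sum of $k$ squares. The next lemma is a standard instance of the \v Svarc--Milnor argument.

\begin{lemma}\label{lem:words}
Let $k\geq3$ and $P\geq2$ be integers. There is a finite set $\mathcal S\subset\SO_k(\Z[1/P])$, containing the identity, such that every $\rho\in\SO_k(\Q)$ with $P^j\rho$ integral, $j\geq0$, is a product of $j+1$ elements of $\mathcal S$.
\end{lemma}

\begin{proof}
Put $\mathbf G=\prod_{p\mid P}\SO_k(\Q_p)$ and $\Lambda=\SO_k(\Z[1/P])$. Since $\SO_k(\R)$ is compact, $\Lambda$ is discrete and cocompact in $\mathbf G$ \cite[Ch. 5]{PR}. Write $\mathbf G=\Lambda\Omega$ with $\Omega$ compact and $1\in\Omega$.

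By the Cartan decomposition, $\SO_k(\Q_p)=\Omega_pT_p\Omega_p$ with $\Omega_p$ compact and $T_p$ a split torus. If $P^j\rho$ is integral, the eigenvalues of its torus components have valuations $O(j+1)$. Hence $\rho=g_1\cdots g_{j+1}$, with all $g_i$ in a compact set $\Omega'\subset\mathbf G$ independent of $\rho$ and $j$.

Write $g_1\cdots g_i=\rho_i\omega_i$ with $\rho_i\in\Lambda$ and $\omega_i\in\Omega$, taking $\rho_0=1$ and $\rho_{j+1}=\rho$. Each $\rho_{i-1}^{-1}\rho_i$ lies in the finite set $\Lambda\cap\Omega\Omega'\Omega^{-1}$.
\end{proof}

\subsection{Products of two involutions}
For a positive definite subspace $A\subset\R^{n+1}$, let $\sigma_A$ be the map equal to $-1$ on $A$ and to $1$ on $A^\perp$. If $A$ is rational and of even dimension, then $\sigma_A\in G(\Q)$. The following is the Lorentzian form of the classical theory of principal angles.

\begin{lemma}\label{lem:involutions}
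Let $A,A'$ be positive definite subspaces with orthonormal bases $(a_i)$ and $(a'_j)$, and put $\mathsf M=(\ip{a_i}{a'_j})$. If $\mu\neq0,1$ is an eigenvalue of $\mathsf M^t\mathsf M$, then the roots of $x^2-(4\mu-2)x+1$ are eigenvalues of $\sigma_A\sigma_{A'}$.
\end{lemma}

\begin{proof}
The singular value decomposition of $\mathsf M$ gives unit vectors $a\in A$ and $a'\in A'$ such that the orthogonal projection of $a'$ to $A$ is $\sqrt\mu\,a$, and that of $a$ to $A'$ is $\sqrt\mu\,a'$. They are independent because $\mu\neq1$. We have
\[
\sigma_A\sigma_{A'}a=(4\mu-1)a-2\sqrt\mu\,a',\qquad \sigma_A\sigma_{A'}a'=2\sqrt\mu\,a-a'.
\]
On their span, $\sigma_A\sigma_{A'}$ therefore has trace $4\mu-2$ and determinant $1$.
\end{proof}

\section{Numbers of Salem type}\label{sec:salem}

Fix $d\geq2$ and put $P=(d+1)!$. Let $\mathcal T_d$ be the set of numbers $\lambda$ of Salem type and degree at most $d$ such that $\delta(\lambda)\leq d\lambda^d$ and $\delta(\lambda)$ has no prime factor greater than $d$. By Northcott's theorem, $\mathcal T_d$ has finitely many elements below any bound. To $\lambda\in\mathcal T_d$ we attach
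\[
\mu=\frac{\lambda+\lambda^{-1}+2}{4}>1 .
\]
The other conjugates of $\mu$ lie in $(0,1)$.

In this section all implied constants, and the meaning of ``large'', depend only on $d$. A rational number depending on $\lambda$ is called \emph{controlled} if it lies in $P^{-j}\Z$ with $j=O(\log\lambda)$. Sums and products of boundedly many controlled numbers are controlled. For each fixed $K$, every real number is within $\lambda^{-K}$ of a controlled one. By Lagrange's theorem, a non-negative controlled number is a sum of four squares of controlled numbers.

\subsection{A partial fraction identity}

\begin{lemma}\label{lem:fractions}
For every large $\lambda\in\mathcal T_d$ there are controlled numbers $z>0$, $t_j\in[0,1)$ and $\nu_j\geq0$, for $0\leq j<2d$, such that
\begin{equation}\label{eq:secular}
\frac{z^2}{\mu}+\sum_j\frac{\nu_j}{\mu-t_j}=1,\qquad |z-\sqrt\mu|\leq\frac1{20},\qquad \sqrt{\nu_j}\leq\frac{1-t_j}{8d}.
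\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the monic minimal polynomial of $\mu$. It has degree $m\leq d$ and controlled coefficients. Let $\mu_1<\dots<\mu_{m-1}$ be its roots in $(0,1)$. The numbers $\mu_i$, $1-\mu_i$ and $\mu_i-\mu_j$, for $i\neq j$, are non-zero algebraic numbers of bounded degree whose denominators and conjugates are at most $\lambda^{O(1)}$ in absolute value. Taking norms shows that their absolute values are at least $\lambda^{-O(1)}$.

Let $\eta=\lambda^{-K}$, where $K=K(d)$ is large. In the estimates below, the exponents written $O(1)$ do not depend on $K$. Choose $2m$ controlled nodes as follows:
\[
t_0=0,\qquad t_j\in[\mu_j+\eta,\mu_j+2\eta]\quad(1\leq j<m),\qquad t_j=\frac{j-m+1}{m+1}\quad(m\leq j<2m).
\]
We look for controlled weights $w_j$, with $w_jR(t_j)<0$ for all $j$, such that
\begin{equation}\label{eq:moments}
\sum_jw_jt_j^i=0\quad(0\leq i\leq m-2),\qquad \sum_jw_jt_j^{m-1}=1 .
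\end{equation}

Lagrange interpolation gives a first solution of \eqref{eq:moments}:
\[
w_j=\prod_{i<m,\ i\neq j}(t_j-t_i)^{-1}\quad(j<m),\qquad w_j=0\quad(j\geq m).
\]
For $j<m$ we have $1\leq|w_j|\leq\lambda^{O(1)}$. The sign of $w_j$ is $(-1)^{m-1-j}$, and that of $R(t_j)$ is $(-1)^{m-j}$.

We modify this solution twice. First, set $w_j=-\eta\,\mathrm{sign}\,R(t_j)$ for $j\geq m$, and solve \eqref{eq:moments} for the first $m$ weights. These change by at most $\lambda^{O(1)}\eta$, so they keep their signs. Second, replace the first $m$ weights by controlled numbers within $\eta^2$ of them, and solve \eqref{eq:moments} for the last $m$ weights. The Vandermonde matrix of the last $m$ nodes depends only on $m$ and is invertible over $\Z[1/P]$. Hence the last $m$ weights become controlled. They change by $O(\eta^2)$, so they also keep their signs.

Put $\nu_j=-w_jR(t_j)>0$. As a polynomial in $t$, the quotient $(R(\mu)-R(t))/(\mu-t)$ is monic of degree $m-1$. Since $R(\mu)=0$, equation \eqref{eq:moments} gives
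\[
\sum_j\frac{\nu_j}{\mu-t_j}=1 .
\]
For $1\leq j<m$ we have $|R(t_j)|\leq2\eta\mu$, and for $j\geq m$ we have $|w_j|\leq2\eta$. Thus $\nu_j\leq\lambda^{O(1)}\eta$ for all $j\geq1$, and the last identity gives $|\nu_0-\mu|\leq\lambda^{O(1)}\eta$.

Choose a controlled $z>0$ with $0\leq\nu_0-z^2\leq\eta$, and replace $\nu_0$ by $\nu_0-z^2$. Since $1-t_j\geq\lambda^{-O(1)}$, all of \eqref{eq:secular} holds if $K$ is large enough. For $2m\leq j<2d$ we take $t_j=\nu_j=0$.
\end{proof}

\subsection{The rotation attached to $\lambda$}
Put
\[
s=8d+2,\qquad k=4s^2+2s,
\]
and consider the $s\times s$ matrices $\Delta=\diag(2,1,\dots,1)$ and $\mathsf E=\diag(1,0,\dots,0)$.

\begin{proposition}\label{prop:rotation}
Let $\lambda\in\mathcal T_d$ be large, and let $Z$ and $c$ be controlled numbers with $|Z-\sqrt\mu|\leq1/20$ and $0<c<1$. There is $\rho\in\SO_k(\Z[1/P])$, with controlled entries, having the following property. If $\mathsf C$ is the upper left $s\times s$ corner of $\rho$ and
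\[
\mathsf M=\Delta\mathsf C\Delta-Z\mathsf E,
\]
then $\mu$ and $c^2$ are eigenvalues of $\mathsf M^t\mathsf M$.
\end{proposition}

\begin{proof}
Take $z,t_j,\nu_j$ from Lemma~\ref{lem:fractions}. Choose $p_j\in\Q^4$ with controlled entries and $|p_j|^2=\nu_j$. Let $\mathsf Q_j$ be the matrix of multiplication by a quaternion of norm $t_j$ with controlled coordinates, so that $\mathsf Q_j^t\mathsf Q_j=t_jI_4$. Let $p\in\Q^{8d}$ be the column formed by the $p_j$, and let $\mathsf Q=\diag(\mathsf Q_j)$. Define
\[
\mathsf C=\begin{pmatrix}(Z-z)/4&p^t/2&0\\0&\mathsf Q&0\\0&0&c\end{pmatrix},
\qquad\text{so that}\qquad
\mathsf M=\begin{pmatrix}-z&p^t&0\\0&\mathsf Q&0\\0&0&c\end{pmatrix}.
\]
Put $\mathsf S=\diag(0,\mathsf Q^t\mathsf Q,c^2)$, which is a diagonal matrix, and let $\alpha$ be the column $(-z,p,0)$. Then $\mathsf M^t\mathsf M=\mathsf S+\alpha\alpha^t$. The identity in \eqref{eq:secular} says that $\alpha^t(\mu-\mathsf S)^{-1}\alpha=1$, so $(\mu-\mathsf S)^{-1}\alpha$ is an eigenvector with eigenvalue $\mu$. The last basis vector is an eigenvector with eigenvalue $c^2$.

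It remains to complete $\mathsf C$ to a rotation. We have
\[
\mathsf Y:=I-\mathsf C^t\mathsf C=I-\mathsf S-\beta\beta^t,\qquad \beta=\big((Z-z)/4,\ p/2,\ 0\big).
\]
By \eqref{eq:secular}, $\sum_i|\beta_i|\leq\frac1{40}+\frac12<1$ and $|\beta_i|\leq1-\mathsf S_{ii}$ for all $i$. Therefore $\mathsf Y_{ii}\geq\sum_{j\neq i}|\mathsf Y_{ij}|$. It follows that the quadratic form with matrix $\mathsf Y$ is a combination, with non-negative controlled coefficients, of the $s^2$ forms $x_i^2$ and $(x_i\pm x_j)^2$, $i<j$. Writing each coefficient as a sum of four squares, we get $\mathsf Y=\mathsf X^t\mathsf X$ for a $4s^2\times s$ matrix $\mathsf X$ with controlled entries.

Stack $\mathsf C$, $\mathsf X$ and an $s\times s$ zero matrix. The columns $f_1,\dots,f_s\in\Q^k$ of the resulting matrix are orthonormal. Let $b_1,\dots,b_s$ be the first and $b'_1,\dots,b'_s$ the last $s$ standard basis vectors of $\Q^k$. The vectors $b_i-b_i'$ are mutually orthogonal of squared length $2$, and the product $\rho_1$ of the reflections in them sends $b_i$ to $b'_i$. In the same way, the product $\rho_2$ of the reflections in the vectors $b_i'-f_i$ sends $b'_i$ to $f_i$. Then $\rho=\rho_2\rho_1$ has determinant $1$, controlled entries, and corner $\mathsf C$.
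\end{proof}

For the finitely many small elements of $\mathcal T_d$, the following well-known observation will suffice.

\begin{lemma}\label{lem:single}
If $\lambda\in\mathcal T_d$ and $n\geq8d$, then some element of $G(\Q)$ has eigenvalue $\lambda$.
\end{lemma}

\begin{proof}
Let $y=\lambda+\lambda^{-1}$ and $K=\Q(y)$. The rational quadratic form $\mathrm{Tr}_{K/\Q}(a^2+yab+b^2)$ on $K^2$ is non-degenerate with exactly one negative square. The map $(a,b)\mapsto(-b,a+yb)$ is an isometry of determinant $1$ with eigenvalue $\lambda$. Diagonalize the form, represent its negative coefficient by $-x_0^2+x_1^2$, and represent each positive coefficient by four further squares. This embeds $K^2$ isometrically in $\Q^{n+1}$. Extend the isometry by the identity on the orthogonal complement.
\end{proof}

\section{Gluing arithmetic pieces}\label{sec:gluing}

The construction in this section is a version of the method of Gromov and Piatetski-Shapiro \cite{GPS}, in the quasi-arithmetic form developed in \cite{Agol,BT,BHW,Thomson}. For classical Schottky groups a closely related construction appears in \cite{HZ}. We need to keep a prescribed parabolic subgroup, so we give the details. Throughout, $n\geq3$.

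\begin{definition}
A \emph{block} consists of a point $o\in\HH^n$, a subgroup $U<G(\Z)[3]$, possibly trivial, and finitely many rational half-spaces not containing $o$, called its \emph{walls}. We require that the Dirichlet polyhedron of $U$ at $o$ have finitely many sides, and that the closure $E_U$ of its complement and the closures of the walls be pairwise disjoint.

An \emph{assembly} is a finite family of blocks, together with a fixed-point-free involution $D\mapsto D'$ on the disjoint union of their sets of walls, and elements $g_D\in G(\Q)$ such that
\[
g_D(D')=D^*,\qquad g_{D'}=g_D^{-1}.
\]
We require the graph whose vertices are the blocks and whose edges are the pairs $\{D,D'\}$ to be connected.
\end{definition}

An \emph{itinerary} is a finite sequence of moves that starts and ends in the same block. A move either records an element of the group $U$ of the current block, or exits through a wall $D$ of the current block, records $g_D$, and arrives in the block of $D'$. The \emph{product} of the itinerary is the product, from left to right, of the recorded elements.

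\begin{proposition}\label{prop:gluing}
For every assembly there are a torsion-free lattice $\Gamma<G(\Q)$ and homomorphisms $\chi_D:\Gamma\to\Z$, one for each wall, with the following property. The product of any itinerary is conjugate in $G(\Q)$ to an element $\gamma\in\Gamma$ such that, for every $D$, the value $\chi_D(\gamma)$ is the number of exits through $D$ minus the number of exits through $D'$.
\end{proposition}

\begin{proof}
\emph{Step 1: groups for the walls.}
Fix a point $p_D\in\partial D$ for each wall. Since $g_D$ commensurates $G(\Z)$, there are subgroups $\Sigma_D$ of finite index in the stabilizers of the walls $D$ in $G(\Z)[3]$ such that
\[
g_D\Sigma_{D'}g_D^{-1}=\Sigma_D .
\]
By residual finiteness we may also assume that every non-trivial element of $\Sigma_D$ moves $p_D$ by more than a given distance $r$.

The Dirichlet polyhedron of $\Sigma_D$ at $p_D$ in $\HH^n$ has finitely many sides, because $\Sigma_D$ is a lattice in $\partial D$. These sides are orthogonal to $\partial D$ and at distance at least $r/2$ from $p_D$. For large $r$, the closure $E_D$ of the complement of this polyhedron therefore lies in an arbitrarily small neighbourhood of the sphere at infinity of $\partial D$. We choose $r$ so that, in each block, $E_U$ and the sets $\overline D\cup E_D$ are pairwise disjoint and miss $o$.

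\smallskip
\emph{Step 2: the group of a block.}
Fix a block, and let $\Theta<G(\Z)[3]$ be generated by $U$ and the groups $\Sigma_D$ of its walls. By the Klein combination theorem, $\Theta$ is their free product, and the intersection of their Dirichlet polyhedra is a fundamental polyhedron for $\Theta$. This polyhedron has finitely many sides, so $\Theta$ is geometrically finite (see \cite{Bowditch,Ratcliffe}).

For walls $D_1,D_2$ of the block and $\theta\in\Theta$, we claim that
\begin{equation}\label{eq:pingpong}
D_1\cap\theta D_2\neq\emptyset\quad\Longrightarrow\quad D_1=D_2\ \text{ and }\ \theta\in\Sigma_{D_1}.
\end{equation}
Write $\theta$ as a reduced word. Delete its first syllable if it lies in $\Sigma_{D_1}$, and its last if it lies in $\Sigma_{D_2}$. If nothing remains, the claim is clear. Otherwise, by ping-pong, the remaining word maps $D_2$ into $E_U$ or into some $E_D$ with $D\neq D_1$, and these sets miss $D_1$.

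The same argument shows that $o$ lies in the convex $\Theta$-invariant set
\[
Y=\HH^n\setminus\bigcup_{\theta,D}\theta D .
\]
Let $\mathcal K$ be the union of the segments $[o,p_D]$ and of the segments $[o,uo]$, where $u$ runs over a finite generating set of $U$. Apart from the endpoints $p_D$, the set $\mathcal K$ lies in $Y$.

\smallskip
\emph{Step 3: a piece of finite volume.}
Let $v_1,v_2$ be integral normal vectors of two walls $D_1,D_2$, possibly equal. If $\gamma\in G(\Z)$ and $\gamma\partial D_2$ meets $\partial D_1$, then $\ip{v_1}{\gamma v_2}$ is a bounded integer. The projection of $\gamma v_2$ to $v_1^\perp$ has bounded denominator, and it is either zero or has one of finitely many positive norms. By Section~\ref{sec:arith}, such $\gamma$ form finitely many double cosets $\Sigma_{D_1}\gamma\Sigma_{D_2}$. Also, the $\gamma\in G(\Z)$ for which $\gamma\partial D$ meets the compact set $\mathcal K$ form finitely many cosets $\gamma\Sigma_D$.

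Each of these cosets and double cosets is contained in $\Theta$ or disjoint from it. Apply Theorem~\ref{th:BHW} to one representative of each of the latter. We obtain a subgroup $\Lambda$ of finite index in $G(\Z)[3]$ which contains $\Theta$ and misses all of them.

By \eqref{eq:pingpong}, the manifolds $\Sigma_D\backslash\partial D$ are then disjoint, embedded, two-sided hypersurfaces in $\Lambda\backslash\HH^n$. They meet the image of $\mathcal K$ only at the images of the points $p_D$. Cut along them, and let $\mathcal X$ be the component containing the image of $o$. This is an oriented manifold of finite volume with totally geodesic boundary. It contains the loops defined by the segments $[o,uo]$. For each wall $D$, the segment $[o,p_D]$ leads in $\mathcal X$ to a boundary component $\Sigma_D\backslash\partial D$.

\smallskip
\emph{Step 4: gluing.}
Construct such a piece for each block. Identify $\Sigma_{D'}\backslash\partial D'$ with $\Sigma_D\backslash\partial D$ by means of $g_D$, and double the result along its remaining boundary, if there is any. We obtain a connected orientable hyperbolic manifold $M$ of finite volume.

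We check that $M$ is complete. In a small horoball at a cusp of $\Lambda$, the lifts of the hypersurfaces are vertical and disjoint, hence parallel. If there are any, they cut the horosphere into slabs. So the cross-section of an end of a piece has no boundary, or one boundary component, or two isometric boundary components. We can therefore choose the heights of the cross-sections so that all their boundary components have the same small $(n-2)$-volume. As $n\geq3$, a cross-section of a cusp of a hypersurface is determined by its volume. Hence the cross-sections match under the gluing, and $M$ is the union of a compact set and finitely many standard cusps.

Thus $M=\Gamma\backslash\HH^n$, where $\Gamma$ is the holonomy group. The transition maps are products of elements of $G(\Z)$, of the $g_D$, and of reflections in rational hyperplanes. Since $M$ is orientable, $\Gamma<G(\Q)$.

An itinerary determines a loop in $M$, made of the segments above and of paths inside the glued hypersurfaces. These paths can be chosen so that the holonomy of the loop is the product of the itinerary, up to a rational conjugation. We define $\chi_D$ as the algebraic intersection number with the two-sided hypersurface $\Sigma_D\backslash\partial D$ in $M$.
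\end{proof}

\section{Proof of Theorems A and B}\label{sec:proof}

Theorem~\ref{th:A} follows from Theorem~\ref{th:B} by taking for $\mult$ the indicator function of the Salem numbers of degree at most $d$. We begin with the construction needed for the implication $(2)\Rightarrow(1)$. Fix $d\geq2$, and keep the notation $P,s,k,\mathcal T_d$ of Section~\ref{sec:salem}.

\subsection{The alphabet}\label{sec:alphabet}
The matrix
\[
g=\begin{pmatrix}3&2&2\\2&2&1\\2&1&2\end{pmatrix}
\]
preserves $-x_0^2+x_1^2+x_2^2$. It is a translation of length $\ell_0$, where $\cosh\ell_0=3$, along the line through $e_0$ in the direction $e_1+e_2$. Fix $\omega\geq2$ with $g^\omega\equiv I\pmod{18\cdot49}$. The Euclidean operator norm of $g^\omega$ is an absolute constant $L>1$.

For each large $\lambda\in\mathcal T_d$, choose $Z=Z(\lambda)$ such that
\begin{equation}\label{eq:Z}
256Z\in\Z,\qquad 256Z\equiv49\cdot53\pmod{18},\qquad |Z-\sqrt\mu|\leq\frac9{256}<\frac1{20}.
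\end{equation}
Let $2^j$ be the least power of $2$ exceeding $\lambda^{d+1}$, and let $c$ be any of the numbers $i/2^j$ with $0<i<2^j$. Proposition~\ref{prop:rotation} provides a rotation $\rho(\lambda,c)$. By Lemma~\ref{lem:words}, it is a product of at most $c_1\log\lambda$ elements of $\mathcal S$, where $c_1$ depends only on $d$.

Fix an integer $J\geq10c_1\log L$, and let $\mathcal A\subset\SO_k(\Z[1/P])$ be the set of products of $J$ elements of $\mathcal S$. Then
\begin{equation}\label{eq:spelling}
\rho(\lambda,c)=a_1\cdots a_r\quad\text{with}\quad a_i\in\mathcal A\quad\text{and}\quad L^r\leq L\lambda^{1/10}.
\end{equation}

\subsection{The main block}
Put $N=13+2|\mathcal A|$ and $n=N+k$. Write $\Q^{n+1}=V\oplus W$, where $V$ has basis $e_0,\dots,e_N$ and $W$ has the orthonormal basis $b_i=e_{N+i}$, $1\leq i\leq k$. Divide $e_{14},\dots,e_N$ into pairs $(e_a,e_a')$, one for each $a\in\mathcal A$. The base point of the block is $o=e_0$.

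\smallskip
\emph{The group $U$.}
Let $f=e_0+e_1$. For $u\in6\Z e_2+\dots+6\Z e_N$ define
\[
T_u(x)=x+\ip xf u-\Big(\ip xu+\tfrac12\ip uu\ip xf\Big)f .
\]
These maps form a group $U<G(\Z)[3]$ of parabolic translations, which acts trivially on $W$. Its Dirichlet polyhedron at $o$ is given by $|\xi_i|\leq3(1-\xi_1)$ for $2\leq i\leq N$. Hence $E_U\subset\{\xi_1\geq2/3\}$.

\smallskip
\emph{The handles.}
For $a\in\mathcal A$, let $g_a$ be the isometry of $V$ that acts as $g^\omega$ on the span of $e_0,e_a,e_a'$ and fixes the other basis vectors. Put
\[
\hat g_a=g_a\oplus a\in G(\Q).
\]
Let $D_a^\pm$ be the set of points at least as close to $g_a^{\pm1}o$ as to $o$. These are rational half-spaces with normal vectors in $V$, and $\hat g_a(D_a^-)=(D_a^+)^*$.

\smallskip
\emph{Two further walls.}
By the four square theorem there are integral vectors
\[
X_1=49e_0+z_1,\qquad X_2=53e_0+z_2,\qquad \ip{X_1}{X_1}=\ip{X_2}{X_2}=-768,
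\]
with $z_1$ in the span of $e_6,\dots,e_9$ and $z_2$ in the span of $e_{10},\dots,e_{13}$. For $i=1,2$ put
\[
v_i=\tfrac1{16}X_i+2b_1,\qquad A_i=\mathrm{span}(v_i,b_2,\dots,b_s).
\]
The displayed basis of $A_i$ is orthonormal, and $s$ is even. So $\sigma_{A_i}\in G(\Q)$, and $\sigma_{A_i}(D_{v_i})=D_{v_i}^*$.

\begin{lemma}
The point $o$, the group $U$ and the half-spaces $D_a^\pm,D_{v_1},D_{v_2}$ form a block.
\end{lemma}

\begin{proof}
In Klein coordinates each of these half-spaces is a cap $\{\xi\cdot\theta\geq\cos\psi\}$, where $\theta$ is a unit vector orthogonal to $e_1$ and $0<\psi<\pi/2$. For $D_a^\pm$ we have $\theta=\pm(e_a+e'_a)/\sqrt2$ and $\cos\psi=\tanh(\omega\ell_0/2)\geq2\sqrt2/3$. For $D_{v_i}$ we have $\cot\psi\geq49/16$. In all cases $\sin\psi\leq1/3$.

Hence the caps miss $o$ and lie in $\{\xi_1\leq1/3\}$, and two caps with orthogonal or opposite centres have disjoint closures. The only remaining pair is $D_{v_1},D_{v_2}$, for which $\ip{v_1}{v_2}=4-49\cdot53/256<-1$.
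\end{proof}

\subsection{Adjusting the length in the cusp}

\begin{lemma}\label{lem:cusp}
Let $\lambda\in\mathcal T_d$ be large, and let $w=g_{a_1}\cdots g_{a_r}$ with the $a_i$ as in \eqref{eq:spelling}. There is $T_u\in U$ such that
\[
-\ip{X_1}{T_uwX_2}=256Z .
\]
\end{lemma}

\begin{proof}
Write $wX_2=\phi e_0+z'$. Here $\phi$ is a positive integer and $z'$ is an integral vector in the span of $e_{10},\dots,e_N$. By \eqref{eq:spelling}, both $\phi$ and $|z'|$ are $O(\lambda^{1/10})$. Since $w\equiv I\pmod{18\cdot49}$, we have $\phi\equiv53\pmod{18\cdot49}$. The formula for $T_u$ gives
\[
-\ip{X_1}{T_uwX_2}=\kappa+\ip bu+\tfrac12\kappa\ip uu,\qquad \kappa=49\phi,\quad b=\phi z_1-49z' .
\]

No prime divides both $\kappa$ and all the coordinates of $b$. Indeed, $49$ and $\phi$ are coprime, so such a prime would divide $49$ and $z_1$, or $\phi$ and $z'$. It would then divide $768=49^2-|z_1|^2=\phi^2-|z'|^2$. This is impossible, because $\kappa$ is prime to $6$.

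Take $u=18u_1+6u_2$, where $u_1$ is an integral vector in the span of $e_6,\dots,e_N$ and $u_2$ is an integral vector in the span of $e_2,\dots,e_5$. The required equation becomes
\[
\ip b{u_1}+9\kappa|u_1|^2+\kappa|u_2|^2=\frac{256Z-\kappa}{18}.
\]
By \eqref{eq:Z}, the right side is an integer $H$, and $H\geq\sqrt\lambda$ for large $\lambda$. Choose $u_1$ with coordinates in $[0,\kappa)$ such that $\ip b{u_1}\equiv H\pmod\kappa$. Since $N$ depends only on $d$,
\[
\ip b{u_1}+9\kappa|u_1|^2=O(\lambda^{3/10}).
\]
So the value required of $|u_2|^2$ is a positive integer, and $u_2$ exists by the four square theorem.
\end{proof}

\begin{proposition}\label{prop:word}
Let $\lambda\in\mathcal T_d$ be large, and let $c$, $a_i$ and $u$ be as above. Put
\[
\hat w=T_u\,\hat g_{a_1}\cdots\hat g_{a_r},\qquad h(\lambda,c)=\sigma_{A_1}\hat w\,\sigma_{A_2}\hat w^{-1}.
\]
Then $\lambda$ and the roots of $x^2-(4c^2-2)x+1$ are eigenvalues of $h(\lambda,c)$.
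\end{proposition}

\begin{proof}
We have $\hat w=(T_uw)\oplus\rho$ with $\rho=\rho(\lambda,c)$, and $h(\lambda,c)=\sigma_{A_1}\sigma_{\hat wA_2}$. Consider the orthonormal bases $(v_1,b_2,\dots,b_s)$ of $A_1$ and $(\hat wv_2,\rho b_2,\dots,\rho b_s)$ of $\hat wA_2$. By Lemma~\ref{lem:cusp},
\[
\ip{v_1}{\hat wv_2}=-Z+4\ip{b_1}{\rho b_1},\qquad \ip{v_1}{\rho b_j}=2\ip{b_1}{\rho b_j},\qquad \ip{b_i}{\hat wv_2}=2\ip{b_i}{\rho b_1}.
\]
So the matrix of inner products between the two bases is the matrix $\mathsf M=\Delta\mathsf C\Delta-Z\mathsf E$ of Proposition~\ref{prop:rotation}. Since $4\mu-2=\lambda+\lambda^{-1}$, Lemma~\ref{lem:involutions} completes the proof.
\end{proof}

\subsection{Proof of $(2)\Rightarrow(1)$ in Theorem~\ref{th:B}}
Let $\mult$ satisfy (2), so that it is supported on $\mathcal T_d$. We may assume $d\geq2$. Choose $\lambda_0$ such that, for $\lambda\geq\lambda_0$, Proposition~\ref{prop:word} applies and $\lambda^{d+1}-1\geq(n+1)d\lambda^d$.

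Take two copies $B$ and $B'$ of the main block. Within each copy, pair $D_a^+$ with $D_a^-$ by $\hat g_a$. For $i=1,2$, pair the wall $D_{v_i}$ of $B$ with the wall $D_{v_i}$ of $B'$ by $\sigma_{A_i}$.

For each of the finitely many $\lambda\in\mathcal T_d$ below $\lambda_0$, add $\mult(\lambda)$ further blocks with trivial group, each built as follows. Take $h\in G(\Q)$ with eigenvalue $\lambda$, from Lemma~\ref{lem:single}. Let $D^-$ be a half-space bounded by a hyperplane orthogonal to the axis of $h$, on the side of the repelling fixed point. Then $D^-$ and $D^+=h((D^-)^*)$ have disjoint closures. This persists under a small perturbation, so we may take $D^-$ rational. Pair $D^+$ with $D^-$ by $h$.

To connect this block to $B$, give $B$ a new wall $D_0$, namely a small rational cap near the point $\xi=-e_1$, disjoint from the previous ones. By density of $G(\Q)$, there is $g_0\in G(\Q)$ such that the closure of $g_0(D_0^*)$ misses those of $D^\pm$. Take $g_0(D_0^*)$ as the third wall of the new block, pair it with $D_0$ by $g_0$, and choose any base point outside the three walls.

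Apply Proposition~\ref{prop:gluing} to this assembly, and let $M=\Gamma\backslash\HH^n$. This is an orientable rational hyperbolic manifold. A loxodromic $\gamma\in\Gamma$ with $\chi_D(\gamma)=\pm1$ for some wall $D$ is not a proper power, so it defines a primitive closed geodesic.

For $\lambda<\lambda_0$, each of the $\mult(\lambda)$ added blocks has an itinerary consisting of one exit through its wall $D^+$. These itineraries give primitive closed geodesics of length $\log\lambda$, which are distinguished from one another by the homomorphisms $\chi_{D^+}$.

For $\lambda\geq\lambda_0$, the element $h(\lambda,c)$ is the product of the following itinerary: leave $B$ through $D_{v_1}$, spell $\hat w$ in $B'$, return through $D_{v_2}$, and spell $\hat w^{-1}$ in $B$. The pair of walls $D_{v_1}$ is crossed exactly once, so we obtain a primitive closed geodesic of length $\log\lambda$. A closed geodesic determines the eigenvalues of the corresponding primitive elements of $\Gamma$. By Proposition~\ref{prop:word}, it therefore arises from at most $n+1$ values of $c$. There are at least $\lambda^{d+1}-1$ values of $c$, and hence at least $d\lambda^d\geq\mult(\lambda)$ distinct geodesics. \qed

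\smallskip
The manifold $M$ is not arithmetic, since $4c^2-2$ is not an algebraic integer for most of our values of $c$.

\subsection{Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{th:B}}
Let $\Gamma<\Or_q(\Q)$ be a torsion-free lattice, and let $\gamma\in\Gamma$ be loxodromic with translation length $\ell=\log\lambda$. The characteristic polynomial of $\gamma$ is rational, so $\lambda$ is of Salem type and has degree at most $n+1$. The number $\delta(\lambda)$ divides the common denominator of the entries of $\gamma+\gamma^{-1}$. As $\Gamma$ is finitely generated, its prime factors lie in a fixed finite set.

Choose disjoint cusp neighbourhoods in $\Gamma\backslash\HH^n$. Every closed geodesic meets their compact complement. So $\gamma$ is conjugate to an element that moves a base point by at most $\ell+O(1)$. Comparing volumes, there are $O(\lambda^{n-1})$ such elements, which bounds $\mult(\lambda)$.

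Finally, cut the closed geodesic of $\gamma$, at points of the compact part, into at most $\ell+1$ arcs. We can do this so that each arc consists of a segment of length at most $1$, possibly followed by a segment inside one cusp neighbourhood. It follows that a conjugate of $\gamma$ is a product of $O(\ell+1)$ elements, each lying in a fixed finite set or in one of finitely many fixed cusp subgroups.

A cusp subgroup has a subgroup of finite index consisting of the matrices $\exp(\sum m_iY_i)$, $m_i\in\Z$, where the $Y_i$ are commuting nilpotent rational matrices. Its elements therefore have bounded denominators. Thus the conjugate of $\gamma$ and its inverse have denominators at most $e^{O(\ell+1)}$, and $\delta(\lambda)\leq d\lambda^d$ for a suitable $d$. \qed

\appendix

\section{Arithmetic lattices and Salem numbers of degree 6}

Schinzel's Hypothesis H \cite{SS} concerns irreducible polynomials $P_1,\dots,P_r\in\Z[t]$ with positive leading coefficients, such that no prime divides all the values of their product. It asserts that they take prime values simultaneously for infinitely many positive integers $t$.

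The obstruction used below is the signature of an even unimodular lattice. It was brought to bear on Salem numbers by Gross and McMullen \cite{GM}. The role of common factors modulo $p$ in problems of this kind was analysed by Bayer-Fluckiger \cite{BF}.

\begin{proposition}
Assume Schinzel's Hypothesis H. Then no classical arithmetic lattice defined over $\Q$, in any dimension, realizes all Salem numbers of degree $6$.
\end{proposition}

\begin{proof}
Such a group preserves an integral lattice $\mathcal L$ of signature $(1,n)$, and we may assume $n\geq5$. Let $\mathcal E\subset(-2,2)$ be the finite set of numbers $\zeta+\zeta^{-1}$, where $\zeta\neq\pm1$ is a root of unity of degree at most $n+1$.

\smallskip
\emph{A family of Salem numbers.}
Let $f_1=x^3-x-1$ and $f_2=x^3+x^2-1$. The roots of $f_2$ are the inverses of those of $f_1$. The two polynomials are coprime modulo every prime, because $f_2-f_1=x(x+1)$ and $f_1(0)=f_1(-1)=-1$. For $R_0(y)=(y^2-4)(y+1)-1$ we have
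\[
x^3R_0(x+x^{-1})=f_1(x)f_2(x),\qquad R_0(\zeta+\zeta^{-1})=-|f_1(\zeta)|^2<0\quad\text{if }|\zeta|=1.
\]

Choose a rational $a\in(-2,2)\setminus\mathcal E$. Choose a rational $\varepsilon>0$ so small that
\[
Q(y)=(y-a)^2-\varepsilon(4-y^2)
\]
is positive on $\mathcal E$. The polynomial $Q$ has two distinct roots in $(-2,2)$. Define
\[
R_s(y)=R_0(y)-s(4-ay)-s^2Q(y).
\]
Then $R_s(\eta)<0$ for all $s\geq0$ and $\eta\in\mathcal E$, and
\[
R_s(\pm2)=-u_\pm(s)^2,\qquad u_\pm(s)=1+(2\mp a)s .
\]
Let $\kappa_\pm$ be the value of the derivative $R_s'(\pm2)$, taken with respect to $y$, at the root $s$ of $u_\pm$. It is a non-constant affine function of $\varepsilon$, so we may assume $\kappa_\pm\neq0$.

Let $P_1,\dots,P_r\in\Q[s]$ be the distinct irreducible factors of $u_+(s)u_-(s)\prod_{\eta\in\mathcal E}R_s(\eta)$, normalized by $P_i(0)=1$. They have no roots in $[0,\infty)$, so their leading coefficients are positive. Let $m_0$ be a positive integer divisible by $8$, by $\det\mathcal L$, by the orders of all roots of unity of degree at most $n+1$, and by $\prod_\eta R_0(\eta)$. We also require it to be divisible by the denominators of $a$ and $\varepsilon$, and by the numerators and denominators of $2\mp a$ and $\kappa_\pm$.

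Choose a positive integer $m_1$ such that $P_i(m_1t)$ and $R_{m_1t}(y)$ have integral coefficients and
\[
P_i(m_1t)\equiv1,\qquad R_{m_1t}(y)\equiv R_0(y)\pmod{m_0}
\]
as polynomials. By Hypothesis H there are arbitrarily large $s=m_1t$ for which all the $P_i(s)$ are prime. For such a large $s$, the cubic $R_s$ has two roots near those of $Q$ and one root greater than $2$. It has no root in $\mathcal E$, so it is irreducible by Kronecker's theorem. Hence
\[
F(x)=x^3R_s(x+x^{-1})
\]
is the minimal polynomial of a Salem number $\lambda$ of degree $6$.

\smallskip
\emph{The obstruction.}
Suppose that an isometry $\gamma$ of $\mathcal L$ has eigenvalue $\lambda$. Its characteristic polynomial is $F\Phi$, where $\Phi$ is a product of cyclotomic polynomials. The rational space $V_F=\ker F(\gamma)$ has signature $(1,5)$. We show that $V_F\otimes\Q_p$ contains an even unimodular $\Z_p$-lattice for every prime $p$.

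If $p\mid m_0$, then $F\equiv f_1f_2\pmod p$. By Hensel's lemma, $F$ has a cubic factor over $\Z_p$ no two of whose roots, equal or not, have product $1$. The corresponding subspace is totally isotropic of dimension $3$. So $V_F\otimes\Q_p$ is a sum of hyperbolic planes.

If $p\nmid m_0$, then $p$ is odd and $\mathcal L\otimes\Z_p$ is unimodular. Write $F=F_1F_2$ over $\Z_p$, where modulo $p$ the polynomial $F_1$ is coprime to $\Phi$ and every root of $F_2$ is a root of $\Phi$. The kernel of $F_1(\gamma)$ is an orthogonal summand of $\mathcal L\otimes\Z_p$, so it is unimodular. It suffices to show that the kernel of $F_2(\gamma)$ over $\Q_p$ is a sum of hyperbolic planes.

If $F_2\neq1$, then $p$ divides $u_+(s)u_-(s)\prod_\eta R_s(\eta)$. So $p$ is one of the primes $P_i(s)$, and $p\equiv1\pmod{m_0}$. Therefore $\Phi$ splits into linear factors modulo $p$. For $\zeta\in\mathbb F_p^\times\setminus\{\pm1\}$, the roots of $F_2$ congruent to $\zeta$ and those congruent to $\zeta^{-1}$ give a pair of totally isotropic subspaces in duality.

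It remains to consider the case where $F_2$ has a root congruent to $\pm1$. Then $p=u_\pm(s)$ and $R_s'(\pm2)\equiv\kappa_\pm\pmod p$. Since $p\equiv1\pmod{m_0}$, quadratic reciprocity shows that $-1$ and $\kappa_\pm$ are non-zero squares modulo $p$. So $R_s$ has exactly one root $y$ congruent to $\pm2$, and $y\in\Z_p$. From $R_s(\pm2)=-p^2$ we see that $y\mp2$ is $p^2$ times a square unit. Thus $y^2-4$ is a non-zero square, and $x^2-yx+1$ has two distinct roots in $\Q_p$. Their eigenvectors are isotropic and span a hyperbolic plane.

For almost all $p$ the local lattice just found is the completion of $V_F\cap\mathcal L$. Hence $V_F$ contains an even unimodular $\Z$-lattice of signature $(1,5)$. This is impossible, because $1-5$ is not divisible by $8$ \cite[Ch. V]{Serre}.
\end{proof}

\end{document}
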